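\documentclass{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{context}[equation]{B\'ezout Context}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{{C_2}}
\newcommand{\Free}[1]{\mathbb{F}^{#1}}
\newcommand{\tX}[3]{\widetilde{\mathbb{X}}_{#1,#2}^{#3}}
\newcommand{\gr}[3]{\langle #1;#2,#3\rangle}
\newcommand{\rem}[1]{\overline{#1}}
\newcommand{\I}{{\mathrm{I}}}
\newcommand{\II}{{\mathrm{II}}}
\newcommand{\III}{{\mathrm{III}}}
\newcommand{\IV}{{\mathrm{IV}}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

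\title[A short proof of the geometric $\GG$-B\'ezout theorem]
{A short proof of the geometric $\GG$-equivariant B\'ezout theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costenoble and Hudson wrote the Euler class of a sum of line bundles over a
$C_2$-projective space in terms of equivariant Schubert varieties. We prove
their theorem without using the equivariant ordinary cohomology ring of
projective space. The two sides are compared through three integer degrees
and one class in mod~$2$ Borel cohomology, where the formula becomes the
binomial theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In cohomological form, the classical B\'ezout theorem states that, for $n<N$,
the Euler class of $O(d_1)\oplus\cdots\oplus O(d_n)$ over $\PP^{N-1}$ is
$d_1\cdots d_n$ times the class of a linear subspace of codimension $n$. One
way to see this is to observe that a class in $H^{2n}(\PP^{N-1})$ is
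determined by its degree, and that the two degrees agree. Our purpose is to
give an argument of the same kind for the $\GG$-equivariant theorem of
Costenoble and Hudson \cite[Theorem~5.1]{CH}, which is Theorem~\ref{thm:Bezout}
below. There the linear subspace is replaced by a combination of free,
invariant, and binate Schubert varieties, some of them with singular parts.

The proof in \cite{CH} starts from the cohomology ring of projective space
and the Euler classes of line bundles, both computed by Costenoble, Hudson,
and Tilson in \cite{CHT1}. It multiplies these classes out, rearranges the
product by a series of identities in the ring, and then finds a singular
manifold for each term. We need none of these calculations. An induction over
the cells of projective space shows that a class in the grading of the Euler
class is determined by its underlying degree, its degrees on the two fixed
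components, and its image in mod~$2$ Borel cohomology. In the first of the two
cases of the theorem, the degrees suffice. For a Schubert variety, all these
invariants can be read from the definition. The equivariant results we quote
are the formal properties of ordinary cohomology \cite{CW} and the cohomology
of a point \cite{Lewis}. From \cite{CH} we take the statement and the
definitions that enter it.

The closest earlier argument is in \cite[\S2]{CHT2}. Using the explicit basis
from \cite{CHT1}, Costenoble, Hudson, and Tilson show there that the three
degrees determine the elements of a certain subgroup containing the Euler
classes. They also compute the Euler class in Borel cohomology
\cite[\S4]{CHT2}, in order to compare the two theories. The idea of comparing
degrees is theirs, and it is used in \cite[\S2]{CH} to identify some
particular classes. Degrees alone do not separate the Schubert varieties in
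the theorem, as \S\ref{sub:example} shows. Combining Borel cohomology with
fixed points is the familiar principle behind the Tate square \cite{GM}.
Related injectivity results in even gradings, for classifying spaces, appear
in \cite{Co} and \cite[\S2]{CHBU2}. The cell structures we use, and the device
of choosing the order of the cells, go back to Lewis \cite{Lewis}.

We compute the invariants of the Euler class in \S\ref{sec:Euler} and show in
\S\ref{sec:detect} that they determine it. In \S\ref{sec:Schubert} we recall
the Schubert varieties and compute their invariants, and in \S\ref{sec:Bezout}
we state the theorem and compare its two sides. The facts we quote are listed
in the appendix.

\section{The invariants of a sum of line bundles}\label{sec:Euler}

Let $\C^\sigma$ be the complex sign representation of $\GG$ and write
$\PP(a,b)=\PP(\C^a\oplus\C^{b\sigma})$. We fix $X=\PP(p,q)$, whose fixed set is
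the disjoint union of $X^0=\PP(p,0)$ and $X^1=\PP(0,q)$. Let
$F=L_1\oplus\cdots\oplus L_n$, where each $L_i$ is $O(d_i)$ or
$\chi O(d_i)=O(d_i)\otimes\C^\sigma$, with $d_i\in\Z$. (Every equivariant line
bundle over $X$ has this form \cite[Theorem~6.3]{CHT1}.)

We write $H_\GG$ for ordinary cohomology with Burnside ring coefficients, $H$
for nonequivariant integral cohomology, and
$BH^*(Y)=H^*(E\GG\times_\GG Y;\Z/2)$ for Borel cohomology, all unreduced. The
appendix describes three natural maps out of $H_\GG$: the restriction $\rho$
to the underlying space, the fixed-point map $(-)^\GG$, and a map $\theta$ to
$BH$. They preserve products and Thom classes, hence Euler classes.

Let $c\in H^2(X)$ and $x\in BH^2(X)$ be the Euler classes of $O(1)$, and let
$w\in BH^1(\mathrm{pt})$ be the generator. By the Leray--Hirsch theorem,
\begin{equation}\label{eqn:LH}
 BH^*(\PP(a,b))\text{ is free over $(\Z/2)[w]$ on }1,x,\dots,x^{a+b-1}.
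\end{equation}
First Chern classes add under tensor product, so the Borel Euler classes of
$O(d)$ and $\chi O(d)$ are $dx$ and $dx+w^2$. With $y=x+w^2$, the four types of
line bundles behave as follows.
\[
\begin{array}{c|l|c|c|c}
 \text{type} & \text{bundle} & \text{fiber over }X^0 & \text{fiber over }X^1
   & \text{Borel Euler class}\\ \hline
 \I   & O(d),\ d\text{ odd}       & \C        & \C^\sigma & x\\
 \II  & O(d),\ d\text{ even}      & \C        & \C        & 0\\
 \III & \chi O(d),\ d\text{ odd}  & \C^\sigma & \C        & y\\
 \IV  & \chi O(d),\ d\text{ even} & \C^\sigma & \C^\sigma & x+y
\end{array}
\]
Let $n_\dagger$ be the number of summands of $F$ of type $\dagger$ and
$d_\dagger$ the product of their degrees. The fixed bundle $F^\GG$ has rank
$n_0=n_\I+n_\II$ over $X^0$ and rank $n_1=n_\II+n_\III$ over $X^1$. As in
\cite{CH}, put
\begin{gather*}
 m=p+q-n,\qquad m_0=p-n_0,\qquad m_1=q-n_1,\\
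 \ell=m_0+m_1-m=n-n_0-n_1=n_\IV-n_\II,\\
 \Delta=d_1\cdots d_n,\qquad
 \Delta_0=\begin{cases} d_\I d_\II & m_0>0\\ 0& m_0\le0,\end{cases}\qquad
 \Delta_1=\begin{cases} d_\II d_\III & m_1>0\\ 0& m_1\le0.\end{cases}
\end{gather*}
The hypotheses of the theorem, which are in force from now on, are these.

\begin{context}\label{context}
The ranks satisfy $n<p+q$, $n\le n_0+q$, and $n\le p+n_1$. Equivalently,
$m>0$, $m_0\le m$, and $m_1\le m$.
\end{context}

Write $\gr{k}{k_0}{k_1}$ for the grading whose value over $X^i$ is
$2k_i+2(k-k_i)\sigma$. Then $\PP(a,b)$ has dimension $\gr{a+b}ab-2$. The Euler
class $e(F)$ and its Poincar\'e dual lie in the gradings
\[
 \alpha=\gr n{n_0}{n_1}\qquad\text{and}\qquad\gamma=\gr m{m_0}{m_1}-2,
\]
respectively.

\begin{definition}[cf.\ \cite{CHT2}]\label{def:deg}
For $z\in H^\alpha_\GG(X)$, let
\[
 \deg z=(\rho(z),z^\GG)\in H^{2n}(X)\oplus H^{2n_0}(X^0)\oplus H^{2n_1}(X^1).
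\]
We abbreviate $(Dc^n,D_0c^{n_0},D_1c^{n_1})$ to $(D,D_0,D_1)$. If $m_i\le0$,
then $H^{2n_i}(X^i)=0$ and the entry $D_i$ is immaterial.
\end{definition}

Let $\rem k\in\{0,1\}$ denote the residue of an integer $k$ modulo $2$.

\begin{lemma}\label{lem:Euler}
We have $\deg e(F)=(\Delta,\Delta_0,\Delta_1)$. If $\ell>0$, then
$\rem{\Delta_0}=\rem{\Delta_1}$ and, writing $\epsilon$ for this residue,
\[
 \theta(e(F))=\epsilon\,x^{n_0}y^{n_1}(x+y)^\ell.
\]
\end{lemma}

\begin{proof}
The first statement is the classical B\'ezout theorem for $F$, $F^\GG|X^0$, and
$F^\GG|X^1$. Suppose that $\ell>0$. Context~\ref{context} gives
$m_0,m_1\ge\ell>0$, so $\Delta_0=d_\I d_\II$ and $\Delta_1=d_\II d_\III$. If
$n_\II>0$, both are even, and $\theta(e(F))=0$ by the table. If $n_\II=0$, both
are odd, we have $(n_\I,n_\III,n_\IV)=(n_0,n_1,\ell)$, and the table again
gives the formula.
\end{proof}

\section{Detecting elements by their invariants}\label{sec:detect}

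The next proposition replaces the calculation of the cohomology of $X$.

\begin{proposition}\label{prop:detect}
If $\ell\le0$, then $\deg$ is injective on $H^\alpha_\GG(X)$, so this group is
torsion-free. If $\ell>0$, then $(\deg,\theta)$ is injective on
$H^\alpha_\GG(X)$.
\end{proposition}

\begin{proof}
Let $\Psi$ stand for $(\rho,(-)^\GG)$ if $\ell\le0$ and for
$(\rho,(-)^\GG,\theta)$ if $\ell>0$. It is defined and natural on all pairs of
$\GG$-spaces over $X$.

Choose a flag of subrepresentations
$0=V_0\subset\dots\subset V_{p+q}=\C^p\oplus\C^{q\sigma}$ with $\dim V_k=k$.
When $\ell\le0$, choose it so that
\begin{equation}\label{eqn:flag}
 V_n\subseteq\C^{\min(n_0,p)}\oplus\C^{\min(n_1,q)\sigma}.
\end{equation}
This is possible because each of $n_0+n_1$, $n_0+q$, $p+n_1$, and $p+q$ is at
least $n$. Let $X_k=\PP(V_k)$.

We first show that $\Psi$ is injective on $H_\GG^\alpha(X_{k+1},X_k)$. Write
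$V_k\cong\C^{k_0}\oplus\C^{k_1\sigma}$ and $V_{k+1}=V_k\oplus\Lambda$, where the
invariant line $\Lambda$ is a point of $X^i$. The space $X_{k+1}$ is obtained
from $X_k$ by attaching the disc of $W=\Hom(\Lambda,V_k)$, centered at
$\Lambda$. As a real representation, $W=2k_i+2(k-k_i)\sigma$. Multiplication by
the Thom class of $W$ therefore identifies $H_\GG^\alpha(X_{k+1},X_k)$ with the
cohomology of a point in grading $r+s\sigma$, where
\[
 r=2(n_i-k_i)\qquad\text{and}\qquad r+s=2(n-k).
\]
This identification is compatible with $\Psi$, because $\Psi$ preserves
products and Thom classes. By \S\ref{app:point}, $\Psi$ is injective on this
group unless $\ell\le0$ and $r<0<r+s$. That exception does not arise: if
$\ell\le0$ and $r+s>0$, then $k<n$, so $k_i\le n_i$ by \eqref{eqn:flag}, and
$r\ge0$.

Now we show that $\Psi$ is injective on $H^\alpha_\GG(X_k)$ by induction on
$k$, starting from $X_0=\emptyset$. Let $z\in H^\alpha_\GG(X_{k+1})$ with
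$\Psi(z)=0$. By induction $z$ vanishes on $X_k$, so it is the image of some
$z'\in H^\alpha_\GG(X_{k+1},X_k)$. In each of the theories in which $\Psi$ takes
values, restriction from $X_{k+1}$ to $X_k$ is onto in every degree. This is
clear for the underlying and fixed projective spaces, and follows from
\eqref{eqn:LH} for $BH$. In those theories, then, the cohomology of
$(X_{k+1},X_k)$ injects into that of $X_{k+1}$. Hence $\Psi(z')=0$, so $z'=0$
and $z=0$.
\end{proof}

\section{Singular manifolds and Schubert varieties}\label{sec:Schubert}

\subsection{Fundamental classes}

The varieties in the theorem are singular manifolds in the sense of Hastings
and Waner \cite{HW}, as adapted in \cite[\S2]{CH}. All of them have the
following simple form. There is a closed smooth $\GG$-manifold $M$ of real
dimension $2m-2$, with an invariant orientation, an orientation of $M^\GG$, and
a $\GG$-map $f\colon M\to X$. There is also a \emph{singular part} $P\subset M$,
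which is a closed invariant submanifold, possibly empty, or a transverse union
of two such, stratified by their intersection. We require that
\begin{itemize}
\item $M\smallsetminus P$ has dimension $\gamma$, and
\item each stratum of $P$ has dimension $\gamma-2k$ for some integer $k\ge1$.
\end{itemize}
Here a manifold has dimension $\gr d{d_0}{d_1}$ if its real dimension is $2d$
and, for $i=0,1$, its fixed set over $X^i$ has real dimension $2d_i$ \emph{or
is empty}. The role of $P$ is thus to absorb the fixed components of the wrong
dimension.

Let $N$ be the complement of a small open invariant regular neighborhood of
$P$. By duality, a stratum of dimension $\gamma-2k$ contributes to
$H^\GG_\gamma(P)$ and $H^\GG_{\gamma-1}(P)$ its cohomology in the negative
integer gradings $-2k$ and $1-2k$, which is zero. So both groups vanish, and
\[
 H^\GG_\gamma(M)\cong H^\GG_\gamma(M,P)\cong H^\GG_\gamma(N,\partial N).
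\]
By definition, $[M;P]\in H_\gamma^\GG(M)$ corresponds to the fundamental class
of $N$, and $[M;P]^*\in H^\alpha_\GG(X)$ is the Poincar\'e dual of $f_*[M;P]$.
We omit $P$ when it is empty, and write $[M;P;P']^*$ to display a deeper
stratum $P'$.

\begin{lemma}\label{lem:degrees}
The class $\rho([M;P]^*)$ is dual to the nonequivariant class $f_*[M]$. The
component of $([M;P]^*)^\GG$ on $X^i$ is dual to $\sum f_*[C]$, where $C$ runs
over the components of $M^\GG$ that lie over $X^i$ and have real dimension
$2m_i-2$.
\end{lemma}

\begin{proof}
Both $\rho$ and $(-)^\GG$ commute with $f_*$ and with duality, so it is enough
to evaluate them on $[M;P]$. Let $C$ be a component of $M^\GG$ over $X^i$, and
consider the part of $[M;P]^\GG$ in $H_{2m_i-2}(C)$. If $C\subset P$, then
$\dim C<2m_i-2$ and this group is zero. Otherwise $C$ meets the interior of
$N$, so $\dim C=2m_i-2$ and we have a multiple of $[C]$. The multiple can be
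read at an interior point of $N\cap C$, and it is $1$ because
$[N,\partial N]^\GG$ is the fundamental class of $N^\GG$. Every component of $M$
meets the interior of $N$, so the same argument gives $\rho[M;P]=[M]$.
\end{proof}

We now go through the three kinds of Schubert variety defined in
\cite[\S3]{CH}. Projective spaces and their fixed sets always carry their
complex orientations.

\subsection{The free varieties}

For $0\le i\le p+q$, let $\Free i=\GG\times\PP^{i-1}$, mapped to $X$ by
extending a nonequivariant linear inclusion of $\PP^{i-1}$. The manifold
$\Free m$ has no fixed points, so it has dimension $\gamma$.

\begin{lemma}\label{lem:free}
We have $\deg[\Free m]^*=(2,0,0)$ and $\theta([\Free m]^*)=0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:degrees} gives the degrees. The Euler class $e$ of the real sign
representation vanishes on $\Free m$, where that representation has an
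equivariant section without zeros. Hence $e\cdot[\Free m]^*=0$, so
$w\cdot\theta([\Free m]^*)=0$. By \eqref{eqn:LH}, $w$ is not a zero divisor.
\end{proof}

\subsection{The invariant varieties}\label{sub:invariant}

Suppose that $\ell>0$. For $0\le j\le\ell$, let
\[
 Y_j=\PP(m_0-j,\ m-m_0+j)=\PP(m_0-j,\ m_1-\ell+j),
\]
a linear subspace of $X$ of complex codimension $n$. It contains
\[
 R=\PP(m-m_1,\ m-m_0)=\PP(m_0-\ell,\ m_1-\ell).
\]
Define $Z_0=(Y_0;R)$, $Z_\ell=(Y_\ell;R)$, and, for $0<j<\ell$,
\[
 Z_j=\bigl(Y_j;\ \PP(m_0-\ell,\ m_1-\ell+j)\cup\PP(m_0-j,\ m_1-\ell);\ R\bigr).
\]
The fixed set of $Y_j$ over $X^0$ has real dimension $2m_0-2$ if $j=0$, and
otherwise lies in the singular part. The fixed set over $X^1$ has real
dimension $2m_1-2$ if $j=\ell$, and otherwise lies in the singular part. The
stratum $R$ has dimension $\gamma-2\ell$, and for $0<j<\ell$ the other two
singular strata have dimensions $\gamma-2(\ell-j)$ and $\gamma-2j$. So each
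$Z_j$ meets our requirements.

\begin{lemma}\label{lem:invariant}
We have
\[
 \deg[Z_j]^*=\begin{cases}(1,1,0)&j=0\\(1,0,0)&0<j<\ell\\(1,0,1)&j=\ell\end{cases}
 \qquad\text{and}\qquad
 \theta([Z_j]^*)=x^{n_0+j}y^{n_1+\ell-j}.
\]
\end{lemma}

\begin{proof}
The degrees follow from Lemma~\ref{lem:degrees} and the description of the
fixed sets just given.

Let $K$ be the complement of an open invariant tubular neighborhood of $Y_j$
in $X$. The Thom isomorphism gives $BH^{2n}(X,K)\cong BH^0(Y_j)=\Z/2$, so at
most one nonzero element of $BH^{2n}(X)$ vanishes on $K$. Both sides of the
formula for $\theta$ are nonzero, since they restrict nonequivariantly to $c^n$
mod~$2$. The left side vanishes on $K$ because restriction to $K$ is dual to
$H^\GG_\gamma(X)\to H^\GG_\gamma(X,Y_j)\cong H_\gamma^\GG(K,\partial K)$, which
kills every class coming from $Y_j$. The right side is the Euler class of
$O(1)^{\oplus(n_0+j)}\oplus\chi O(1)^{\oplus(n_1+\ell-j)}$. It vanishes on $K$
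because the coordinates that cut out $Y_j$ form an equivariant section of this
bundle with no zeros on $K$.
\end{proof}

\subsection{The binate varieties}

Write $a^+=\max(a,0)$. Take integers $a\le p$, $b\le q$, and $i\le p+q$ such
that $k=i-a^+-b^+\ge0$. The desingularized binate variety is
\[
 \tX abi=\begin{cases}
   \Free i\sqcup\bigl(S^{2k\sigma}\times\PP(a^+,b^+)\bigr)&k>0\\
   S^0\times\PP(a^+,b^+)&k=0,
 \end{cases}
\]
where $S^{2k\sigma}$ is the unit sphere in $\R\oplus\R^{2k\sigma}$ and the
product maps to $X$ through its second factor. Following \cite{CH}, we orient
both fixed points of the sphere positively. (Further inequalities are imposed
in \cite{CH} so that the two linear spaces in the image of $\Free i$ can be
made to meet exactly in $\PP(a^+,b^+)$. They play no part here.) The fixed set
of $\tX abi$ consists of two copies of $\PP(a^+,0)$ and two copies of
$\PP(0,b^+)$, so $\tX abi$ has dimension $\gr iab-2$, even when $a$ or $b$ is
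negative.

Suppose that $\ell\le0$. Then $m_0^++m_1^+\le m$ and
$(m_0-1)^++(m_1-1)^+\le m-1$ by Context~\ref{context}, so we may form
\begin{align*}
 A&=\tX{m_0}{m_1}m,\\
 A_0&=\bigl(\tX{m_0}{m_1-1}m;\ \tX{m_0-1}{m_1-1}{m-1}\bigr),\\
 A_1&=\bigl(\tX{m_0-1}{m_1}m;\ \tX{m_0-1}{m_1-1}{m-1}\bigr).
\end{align*}
The singular parts are embedded by the standard inclusions of spheres and
projective spaces, and have dimension $\gamma-2$. That of $A_0$ contains all
the fixed points over $X^1$, and that of $A_1$ all those over $X^0$, so their
complements have dimension $\gamma$.

\begin{lemma}\label{lem:binate}
We have
\[
 \deg[A]^*=(2,2,2),\qquad\deg[A_0]^*=(2,2,0),\qquad\deg[A_1]^*=(2,0,2).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:degrees}. Nonequivariantly, $\tX abm$ consists of two
linear spaces $\PP^{m-1}$ together with, if $k>0$, a product that maps to $X$
through a manifold of smaller dimension and so contributes nothing. This gives
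the first entries. If $m_i>0$, the fixed set over $X^i$ consists of two linear
spaces. They are copies of $\PP^{m_i-1}$ for $A$ and $A_i$, and copies of
$\PP^{m_i-2}$, which are not counted, for $A_{1-i}$. If $m_i\le0$, the
corresponding entry is immaterial.
\end{proof}

\section{The geometric B\'ezout theorem}\label{sec:Bezout}

Let $\beta(\ell)$ be the sum of the binary digits of $\ell$.

\begin{theorem}[Costenoble--Hudson]\label{thm:Bezout}
In Context~\ref{context}, the following hold in $H^\alpha_\GG(X)$, with every
variety regarded as having dimension $\gamma$.
\begin{enumerate}
\item For $\ell\le0$, write $\Delta_{\min}$ and $\Delta_{\max}$ for the smaller
and the larger of $\Delta_0$ and $\Delta_1$. Then
\begin{align*}
 e(F)&=\frac{\Delta_{\min}}2[\tX{m_0}{m_1}m]^*
   +\frac{\Delta_0-\Delta_{\min}}2[\tX{m_0}{m_1-1}m;\tX{m_0-1}{m_1-1}{m-1}]^*\\
 &\quad+\frac{\Delta_1-\Delta_{\min}}2[\tX{m_0-1}{m_1}m;\tX{m_0-1}{m_1-1}{m-1}]^*
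   +\frac{\Delta-\Delta_{\max}}2[\Free m]^*.
\end{align*}
Moreover,
\[
 e(F)=\begin{dcases}
  \frac{\Delta_1}2[\tX0{m_1}m]^*+\frac{\Delta-\Delta_1}2[\Free m]^*
     &\text{if $m_0\le0$,}\\
  \frac{\Delta_0}2[\tX{m_0}0m]^*+\frac{\Delta-\Delta_0}2[\Free m]^*
     &\text{if $m_1\le0$,}\\
  \frac\Delta2[\Free m]^*&\text{if $m_0\le0$ and $m_1\le0$.}
 \end{dcases}
\]
\item For $\ell>0$, write $\epsilon=\rem{\Delta_0}$, and let $Z_j$ be the
invariant Schubert varieties with singular parts defined in
\S\ref{sub:invariant}. Then
\begin{align*}
 e(F)&=\epsilon\sum_{j=1}^{\ell-1}\rem{\binom\ell j}[Z_j]^*
   +\Delta_0[Z_0]^*+\Delta_1[Z_\ell]^*\\
 &\quad+\frac{\Delta-\Delta_0-\Delta_1-\epsilon(2^{\beta(\ell)}-2)}2[\Free m]^*.
\end{align*}
\end{enumerate}
\end{theorem}

The coefficients in (1) are integers if $n_\II>0$. Otherwise half-integers can
occur. They cause no ambiguity, because $H^\alpha_\GG(X)$ embeds in its
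rationalization by Proposition~\ref{prop:detect}. The version of the theorem
indexed by codimension in \cite{CH} is the same statement, with the varieties
renamed by
\[
 \mathbb F_n=\Free m,\qquad Y_{a+b}^{a,b}=\PP(p-a,q-b),\qquad
 \widetilde{\mathbb Y}_k^{a,b}=\tX{p-a}{q-b}{p+q-k}.
\]

\begin{proof}
(1) By Proposition~\ref{prop:detect} and Lemma~\ref{lem:Euler}, we need only
check that each right-hand side has degree $(\Delta,\Delta_0,\Delta_1)$. For the
first, Lemmas~\ref{lem:free} and~\ref{lem:binate} give
\begin{multline*}
 \Delta_{\min}(1,1,1)+(\Delta_0-\Delta_{\min})(1,1,0)
  +(\Delta_1-\Delta_{\min})(1,0,1)\\
  +(\Delta-\Delta_{\max})(1,0,0)=(\Delta,\Delta_0,\Delta_1),
\end{multline*}
since $\Delta_{\min}+\Delta_{\max}=\Delta_0+\Delta_1$. In the special cases, the
binate variety that appears is $A$, so the three degrees are
$(\Delta,\Delta_1,\Delta_1)$, $(\Delta,\Delta_0,\Delta_0)$, and $(\Delta,0,0)$.
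Each differs from $(\Delta,\Delta_0,\Delta_1)$ only in immaterial entries.

(2) Let $a_j$ be the coefficient of $[Z_j]^*$ on the right, so that
$a_0=\Delta_0$ and $a_\ell=\Delta_1$. Modulo $2$, the polynomial $(1+t)^\ell$ is
the product of the factors $1+t^{2^i}$, one for each power $2^i$ in the binary
expansion of $\ell$. It therefore has $2^{\beta(\ell)}$ odd coefficients, a
classical count (see \cite{Fine}). So the right-hand side is
\[
 z=\sum_{j=0}^\ell a_j[Z_j]^*
   +\frac12\Bigl(\Delta-\sum_{j=0}^\ell a_j\Bigr)[\Free m]^*.
\]
We have $a_j\equiv\epsilon\binom\ell j\pmod 2$ for all $j$, using
Lemma~\ref{lem:Euler} for $j=\ell$. In particular $\sum a_j$ is even. So is
$\Delta$, because $n_\IV>0$, and the last coefficient is an integer.
Lemmas~\ref{lem:free} and~\ref{lem:invariant} now give
$\deg z=(\Delta,a_0,a_\ell)=(\Delta,\Delta_0,\Delta_1)$ and
\[
 \theta(z)=\epsilon\sum_{j=0}^\ell\binom\ell jx^{n_0+j}y^{n_1+\ell-j}
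  =\epsilon\,x^{n_0}y^{n_1}(x+y)^\ell.
\]
By Lemma~\ref{lem:Euler} and Proposition~\ref{prop:detect}, $z=e(F)$.
\end{proof}

\subsection{Special case: three quadrics}\label{sub:example}

The following example shows that Borel cohomology cannot be dropped from
Proposition~\ref{prop:detect}. Take $F=\chi O(2)^{\oplus3}$ over $\PP(3,3)$, so
that $m=m_0=m_1=\ell=3$ and $\deg e(F)=(8,1,1)$. The theorem reads
\[
 e(F)=[Z_0]^*+[Z_1]^*+[Z_2]^*+[Z_3]^*+2[\Free3]^*.
\]
The classes $[Z_1]^*$ and $[Z_2]^*$ both have degree $(1,0,0)$, but their Borel
classes $xy^2$ and $x^2y$ differ by $w^2xy$, which is nonzero by
\eqref{eqn:LH}. The degrees leave the coefficients of these two varieties
undetermined, and the expansion of $(x+y)^3$ forces both to be odd.

\appendix
\section{Background on equivariant ordinary cohomology}

\subsection{Formal properties}

Let $B=\PP(\infty,\infty)$. Costenoble and Waner \cite[Chapter~3]{CW} construct
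ordinary homology and cohomology of pairs of $\GG$-spaces over $B$, graded on
$RO(\Pi B)$; a summary is in \cite[\S2]{CHT1}. A grading $\delta$ is determined
by its values $\delta_0,\delta_1\in RO(\GG)$ on the two components $B^0$ and
$B^1$ of $B^\GG$, which have a common real dimension $|\delta|$. We use Burnside
ring coefficients and the following properties.

\begin{enumerate}
\item The theories have long exact sequences, excision, and cup and cap
products. In integer gradings they are the Bredon theories, so they vanish in
negative integer gradings.
\item Every $\GG$-vector bundle has a Thom class and a Thom isomorphism. Every
compact smooth $\GG$-manifold has a fundamental class, and cap product with it
gives Poincar\'e--Lefschetz duality.
\item Writing $Y^i$ for the part of $Y^\GG$ over $B^i$, there are natural maps
\begin{align*}
 \rho&\colon H^\delta_\GG(Y)\to H^{|\delta|}(Y),\\
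 (-)^\GG&\colon H^\delta_\GG(Y)\to
   H^{\delta_0^\GG}(Y^0)\oplus H^{\delta_1^\GG}(Y^1),
\end{align*}
and likewise for pairs and in homology. They preserve cup and cap products.
They take Thom classes and fundamental classes to those of the underlying and
fixed bundles and manifolds. Consequently they preserve Euler classes and
commute with duality.
\end{enumerate}

To place a Thom class or fundamental class in a grading $\gr k{k_0}{k_1}$, one
chooses an orientation in the sense of \cite{CMW}. A stable automorphism of a
representation of $\GG$ is classified up to homotopy by two independent signs,
which we may take to be its degrees on the whole space and on the fixed
subspace. The choice therefore amounts to an invariant orientation of the
underlying bundle or manifold together with an orientation of its fixed part.
These are the orientations meant in (3). For complex bundles we use the complex
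orientations.

\subsection{The map to Borel cohomology}

The map $\theta\colon H^\delta_\GG(Y)\to BH^{|\delta|}(Y)$ is obtained as
follows, and in the same way for pairs; compare \cite[\S4]{CHT2}. Pull back
along $E\GG\times Y\to Y$. All cells of $E\GG\times Y$ are free, so its
cohomology in grading $\delta$ is the cohomology of its orbit space in degree
$|\delta|$, with coefficients $\Z$ twisted by the orientation character of
$\delta$. Reduction mod~$2$ removes the twist and gives $\theta$.

This map is natural and multiplicative, and its restriction to the fiber $Y$ of
$E\GG\times_\GG Y\to B\GG$ is $\rho$ mod~$2$. A mod~$2$ Thom class is
characterized by being nonzero on each fiber of the vector bundle, so $\theta$
preserves Thom classes because $\rho$ does.

\subsection{The cohomology of a point}\label{app:point}

Let $\HH$ be the $RO(\GG)$-graded cohomology of a point, which was computed by
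Stong and published in \cite{Lewis}; see also \cite[\S2.1]{CHT1}, whose names
for the generators we use. Here $e\in\HH^\sigma$ is the Euler class of the real
sign representation, $\xi$ lies in $\HH^{2\sigma-2}$, and $g$ is the class of
the free orbit in the Burnside ring $\HH^0$. For $r$ and $s$ even, the nonzero
groups $\HH^{r+s\sigma}$ are as follows.
\[
\begin{array}{c|c|c|c|c}
 \text{grading}&\text{group}&\text{generators}&\rho&(-)^\GG\\ \hline
 r=s=0      &\Z^2&1,\ g              &1,\ 2&1,\ 0\\
 r=0,\ s>0  &\Z  &e^s                &0    &1\\
 r=0,\ s<0  &\Z  &e^s\kappa          &0    &2\\
 r=-s<0     &\Z  &\xi^{s/2}          &1    &0\\
 r=-s>0     &\Z  &\tau(\iota^{s})    &2    &0\\
 r<0<r+s    &\Z/2&e^{r+s}\xi^{-r/2}  &0    &0
\end{array}
\]
Thus $(\rho,(-)^\GG)$ is injective except when $r<0<r+s$. In that case $\theta$
is injective: we have $\theta(e)=w$, and $\theta(\xi)=1$ because $\rho(\xi)=1$,
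so the generator maps to $w^{r+s}\ne0$.

\end{document}
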